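\documentclass[runningheads,envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\po}{\mathsf{po}}
\newcommand{\pf}{\mathsf{pf}}
\newcommand{\rf}{\mathsf{rf}}
\newcommand{\mo}{\mathsf{mo}}
\newcommand{\rb}{\mathsf{rb}}
\newcommand{\nfo}{\mathsf{nfo}}
\newcommand{\rao}{\mathsf{rao}}
\newcommand{\ippo}{\mathsf{ippo}}
\newcommand{\oppo}{\mathsf{oppo}}
\newcommand{\ppo}{\mathsf{ppo}}
\newcommand{\ib}{\mathsf{ib}}
\newcommand{\ob}{\mathsf{ob}}
\newcommand{\hb}{\mathsf{hb}}
\newcommand{\cpl}{\mathsf{cpl}}
\newcommand{\flu}{\mathsf{fl}}
\newcommand{\rfb}{\mathsf{rf_b}}
\newcommand{\rfe}{\mathsf{rf_e}}
\newcommand{\rbb}{\mathsf{rb_b}}
\newcommand{\lR}{\mathtt{lR}}
\newcommand{\lW}{\mathtt{lW}}
\newcommand{\CAS}{\mathtt{CAS}}
\newcommand{\mF}{\mathtt{F}}
\newcommand{\poll}{\mathtt{poll}}
\newcommand{\nlR}{\mathtt{nlR}}
\newcommand{\nlW}{\mathtt{nlW}}
\newcommand{\nrR}{\mathtt{nrR}}
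\newcommand{\nrW}{\mathtt{nrW}}
\newcommand{\narR}{\mathtt{narR}}
\newcommand{\narW}{\mathtt{narW}}
\newcommand{\nF}{\mathtt{nF}}
\newcommand{\Inst}{\mathtt{Inst}}
\newcommand{\assume}{\mathtt{assume}}
\newcommand{\mfence}{\mathtt{mfence}}
\newcommand{\rfence}{\mathtt{rfence}}
\newcommand{\nop}{\mathtt{skip}}
\newcommand{\call}{\mathtt{call}}
\newcommand{\serve}{\mathtt{serve}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\edge}[1]{\xrightarrow{#1}}
\newcommand{\rtso}{\ensuremath{\mathrm{RDMA}^{\mathrm{TSO}}}}
\newcommand{\rsc}{\ensuremath{\mathrm{RDMA}^{\mathrm{SC}}}}
\newcommand{\pspace}{\textup{\textsc{PSpace}}}
\newcommand{\expspace}{\textup{\textsc{ExpSpace}}}
\newcommand{\eexpspace}{\textup{2\textsc{ExpSpace}}}
\newcommand{\dack}{\ensuremath{\mathbf{F}_{\omega\cdot 2}}}

\title{Robustness of RDMA Programs on TSO,\\ for Any Number of Threads}
\author{Claude}
\date{Autonomous unpublished manuscript}
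\titlerunning{Robustness of RDMA Programs on TSO}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
With Remote Direct Memory Access (RDMA), a network card reads and writes memory while the thread that requested the transfer runs on. A program is robust if all its executions are nevertheless sequentially consistent (SC). Abdulla, Atig, Rajanbabu and Spengler proved that robustness is \expspace-complete, assuming that the processors themselves are SC and that the set of threads is fixed.

We remove both assumptions. For the hardware-validated model of RDMA on x86-TSO processors, robustness is still \expspace-complete, and it is \pspace-complete if only logarithmically many queue pairs are polled. For programs with any number of threads, robustness remains decidable and is complete for the double-Ackermann class \dack. Without polls it is \eexpspace-complete. The upper bounds come from a new normal form, in which a violation is an interleaving that skips some events and then executes a single one of them late. We also prove decidability for a fixed set of threads with remote atomic operations, with tight bounds when these target a bounded number of nodes.

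\keywords{RDMA \and Total Store Order \and Robustness \and Parameterised Verification \and $\nu$-Petri Nets.}
\end{abstract}

\section{Introduction}

Processors and network cards owe much of their speed to letting memory accesses take effect out of program order. As a result, a concurrent program may behave in ways that no interleaving of its threads explains, that is, in ways forbidden by sequential consistency (SC).

Remote Direct Memory Access (RDMA) is a pronounced case. A thread hands a transfer to its network interface controller (NIC) and continues at once, and it must \emph{poll} to learn that the transfer has progressed. Ambal et al.~\cite{AmbalTSO} formalised this behaviour for x86 machines and validated the result against hardware. Their model, \rtso, combines the reorderings of the NIC with the store buffers of total store order (TSO). The variant \rsc{}~\cite{AmbalSC} idealises the processors as sequentially consistent.

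A program is \emph{robust} if each of its executions is also an SC execution, so that a correctness proof under SC remains valid. Abdulla, Atig, Rajanbabu and Spengler~\cite{AARS} showed that reachability for RDMA programs is undecidable, whereas robustness is \expspace-complete, and \pspace-complete without polls. Their theorem concerns \rsc{} and a fixed set of threads, and they leave other processor models and richer RDMA features for future work. Both restrictions matter. A program with four instructions can be robust under \rsc{} and not under \rtso{} (Section~\ref{sec:example}), and distributed code is usually written for any number of workers.

In this work, we determine the complexity of robustness without these restrictions. Under both \rtso{} and \rsc, the problem is complete for the following classes.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\setlength{\tabcolsep}{8pt}
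\begin{tabular}{l|cc}
 & without polls & with polls\\\hline
fixed set of threads & \pspace & \expspace\\
any number of threads & \eexpspace & \dack
\end{tabular}
\end{center}
The first row for \rsc{} is the theorem of~\cite{AARS}. The class \dack{} of ``double Ackermann'' time belongs to the fast-growing hierarchy~\cite{Schmitz} and strictly contains the Ackermannian problems.

Our method is to stop an execution at the first moment at which the events that have \emph{taken effect} contradict SC. Many operations may be pending at that moment. They cannot block, so they need not be simulated at all. The events that took effect earlier can be rearranged into an interleaving, and only the last event is out of order.

Our contributions are the following.
\begin{itemize}
\item We eliminate the issue order and the NIC flush order from the declarative semantics of \rtso{} (Theorem~\ref{thm:hb}).
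\item We prove a normal form with a single late event (Theorem~\ref{thm:nf}).
\item We reduce robustness to state reachability in a system with one counter per polled queue pair. The reduction also applies to any number of threads (Theorem~\ref{thm:upper}).
\item We prove matching lower bounds, which gives the table above (Theorem~\ref{thm:main}).
\item We extend the decision procedure to remote atomic operations (Theorem~\ref{thm:rmw}). The whole table persists if they all target one node, and its first row persists if they target a bounded number of nodes.
\end{itemize}

\noindent\textbf{Related work.}
The closest work is~\cite{AARS}, which followed the sufficient conditions for robustness in~\cite{AmbalSC}. Its normal form splits a violation into two SC parts. Both are simulated, using three copies of the memory and two counters per queue pair. We take from~\cite{AARS} the observation that unpolled operations act as counters. That waiting for a put guarantees only its local read is pointed out in~\cite{LOCO}. Remote atomics were formalised by Ambal, Stupple, Dongol and Raad~\cite{AmbalRMW}.

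Searching for an execution that is one step beyond SC is an idea of Burckhardt and Musuvathi~\cite{BM}, also used by Lahav and Margalit~\cite{LM}. Our way of detecting cycles by marking follows Bouajjani, Derevenetc and Meyer~\cite{BDM}, who also decide parameterised robustness against TSO with Petri nets. Cutting an execution into boundedly many in-order blocks, as we do for atomics, goes back to Calin et al.~\cite{PGAS}. Conrado et al.~\cite{Meta} recently placed robustness in \pspace{} for all prefix-closed models definable in Kleene algebra with tests. This does not cover RDMA, where program order and reads-from can form cycles and polls require counting.

For unboundedly many threads we use $\nu$-Petri nets~\cite{RVFE}, whose coverability problem was classified by Lazi\'c and Schmitz~\cite{LS}. We know of no earlier decision procedure for robustness under \rtso, with remote atomics, or for parameterised RDMA programs.

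\section{RDMA Programs on TSO}\label{sec:programs}

A program has finitely many nodes, locations, values and threads, all listed explicitly. Each location and each thread belongs to one node. A thread accesses the locations $x,z$ of its own node directly, and the locations $\bar y$ of another node $\bar n$ through the NIC. We use the syntax of~\cite{AARS} together with a memory fence:
\begin{align*}
P ::={}& \nop \mid P;P \mid P+P \mid P^*\\
\mid{}& x:=v \mid \assume(x=v) \mid \assume(x\neq v) \mid x:=\CAS(z,v,v') \mid \mfence\\
\mid{}& x:=\bar y \mid \bar y:=x \mid \rfence(\bar n) \mid \poll(\bar n).
\end{align*}
The \emph{get} $x:=\bar y$ and the \emph{put} $\bar y:=x$ are the \emph{remote accesses}. A thread and a remote node $\bar n$ together form a \emph{queue pair}. It is \emph{polled} if the thread contains $\poll(\bar n)$. The $i$-th poll on a queue pair waits for the acknowledgement of the $i$-th remote access on it. On TSO processors, a local write moreover waits in a store buffer. Later local reads and polls of its thread may overtake it, and such reads can see its value before anybody else does.

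In a \emph{parameterised program}, some threads are declared \emph{replicated}. A replicated thread may have \emph{private} locations, which no other thread mentions. An \emph{instance} replaces each replicated thread by some number of copies, each with its own private locations and queue pairs. If all local locations of a thread are private, its copies may equally be viewed as separate client machines. A parameterised program is robust if all its instances are.

\section{The Declarative Semantics}\label{sec:semantics}

We recall \rtso{} and \rsc{} from~\cite{AmbalTSO,AmbalSC}, in notation close to~\cite{AARS}. Instructions generate sequences of events as follows, and the operators $;$, $+$ and $^*$ act as in regular expressions.
\begin{center}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{l|l}
$x:=v$ & $\lW(x,v)$\\
$\assume(\dots)$ & $\lR(x,u)$, for any $u$ that passes the test\\
$x:=\CAS(z,v,v')$ & $\CAS(z,v,v')\,\lW(x,v)$, or $\mF\,\lR(z,u)\,\lW(x,u)$ with $u\ne v$\\
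$x:=\bar y$ & $\nrR(\bar y,u)\,\nlW(x,u)$, for any $u$\\
$\bar y:=x$ & $\nlR(x,u)\,\nrW(\bar y,u)$, for any $u$\\
$\mfence$, $\rfence$, $\poll$ & $\mF$, $\nF$, $\poll$, respectively
\end{tabular}
\end{center}
The types $\lR,\lW,\CAS,\mF,\poll$ are \emph{CPU events} and the others are \emph{NIC events}. NIC events and polls belong to the queue pair of their instruction. The NIC events $\nlR,\nlW$ are \emph{local} and $\nrR,\nrW$ are \emph{remote}. A $\CAS$ event is both a read and a write.

\begin{definition}[Trace]\label{def:trace}
A \emph{trace} is a tuple $\langle E,\po,\pf,\rf,\mo,\nfo\rangle$ with the following properties.
\begin{itemize}
\item $E$ consists of an initial write for each location and, for each thread, the events of a prefix of a sequence that it generates. The program order $\po$ is the order within these prefixes.
\item $\pf$ relates the last event of the $i$-th remote access on a queue pair to the $i$-th poll on it. Every poll has such an event before it in $\po$.
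\item $\rf$ gives each read one write with the same location and value. The relation $\mo$ totally orders the writes to each location, with the initial write first.
\item $\nfo$ orders, one way or the other, every NIC read and NIC write that belong to the same queue pair and are both local or both remote.
\end{itemize}
\end{definition}

Under \rtso, the $\lW$ events of the threads are \emph{buffered}. Under \rsc, no event is buffered, and $\mF$ has no effect. This is the only difference between the models, and all our arguments cover both. The set $\Inst$ of \emph{instantaneous} events contains all events except buffered writes and NIC writes.

Let $\rb=(\rf^{-1};\mo)\setminus\mathsf{id}$. We write $\rfb$ for the $\rf$-edges from a buffered write to an $\lR$ of the same thread, and $\rbb$ for the $\rb$-edges from an $\lR$ to a buffered write of the same thread. Let $\rfe=\rf\setminus\rfb$. The relation $\ippo$ consists of all $\po$-edges that leave a CPU event, and of the $\po$-edges between NIC events of one queue pair that are marked $\bullet$ or $\circ$ in Fig.~\ref{fig:table}. We obtain $\oppo$ from $\ippo$ by removing the edges marked $\circ$ and the edges from a buffered write to an $\lR$ or a poll.

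\begin{figure}[t]
\centering
\setlength{\tabcolsep}{7pt}
\begin{tabular}{c|ccccc}
 & $\nlR$ & $\nrW$ & $\nrR$ & $\nlW$ & $\nF$\\\hline
$\nlR$ & $\bullet$ & $\bullet$ & $\bullet$ & $\bullet$ & $\bullet$\\
$\nrW$ & & $\bullet$ & $\bullet$ & $\bullet$ & $\circ$\\
$\nrR$ & & & & $\bullet$ & $\bullet$\\
$\nlW$ & & & & $\bullet$ & $\circ$\\
$\nF$ & $\bullet$ & $\bullet$ & $\bullet$ & $\bullet$ & $\bullet$
\end{tabular}
\caption{Preserved order on one queue pair. The row gives the $\po$-earlier event.}
\label{fig:table}
\end{figure}

\begin{definition}[Consistency and Robustness]
With $[A]$ the identity on a set $A$, let
\begin{align*}
\ib&=(\ippo\cup\rf\cup\pf\cup\nfo\cup\rbb)^+,\\
\ob&=(\oppo\cup\rfe\cup([\nlW];\pf)\cup\nfo\cup\rb\cup\mo\cup([\Inst];\ib))^+.
\end{align*}
A trace is \emph{consistent} if $\ib$ and $\ob$ are irreflexive. It is \emph{SC} if $\po\cup\rf\cup\mo\cup\rb$ is acyclic. A program is \emph{robust} if every consistent trace of it is SC.
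\end{definition}

For \rsc, the condition on $\ib$ is shown to be redundant in~\cite{AARS}, although $\ib$ and $\nfo$ remain inside $\ob$. We remove both relations entirely, at the cost of two further subsets of $\po$.
\begin{itemize}
\item $\cpl$ relates the $i$-th local NIC event on a queue pair to the $i$-th poll on it. Note that every remote access has exactly one local NIC event.
\item $\flu$ relates an $\nlW$ to a $\po$-later $\nlR$ of the same queue pair if an $\nF$ of that queue pair lies between them.
\end{itemize}
Put $\ppo=\oppo\cup\cpl\cup\flu$ and $\hb=\ppo\cup\rfe\cup\mo\cup\rb$.

\begin{theorem}\label{thm:hb}
Let $E,\po,\pf,\rf,\mo$ be as in Definition~\ref{def:trace}. Some $\nfo$ makes them a consistent trace if and only if $\rfb\cup\rbb\subseteq\po$ and $\hb$ is acyclic.
\end{theorem}

The proof is in Appendix~\ref{app:hb}. The theorem lets us describe an execution by the order in which its events take effect.

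A \emph{skeleton} is a triple $\langle E,\po,\pf\rangle$ as in Definition~\ref{def:trace}, with the values of the NIC events erased. It determines $\ppo$. In sequences of events we omit the initial writes and regard them as coming first.

\begin{definition}[Schedule]\label{def:schedule}
Let $\tau$ be a sequence of distinct events of a skeleton in which every event is preceded by all its $\ppo$-predecessors. Each read $r$ in $\tau$ has a \emph{source}, defined as follows.
\begin{itemize}
\item Suppose that $r$ is an $\lR$, that there is a buffered write to its location $\po$-before it, and that the $\po$-last such write does not precede $r$ in $\tau$. Then that write is the source, and $r$ is \emph{forwarded}.
\item Otherwise the source is the last write to the location before $r$ in $\tau$.
\end{itemize}
A NIC read takes the value of its source, and a NIC write takes the value read by its instruction. We call $\tau$ a \emph{schedule} if every CPU read in it has the value of its source. It is \emph{complete} if it lists the whole skeleton.
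\end{definition}

A schedule induces relations on the events that it lists: $\rf$ is given by the sources, $\mo$ by the order of the writes, and $\rb$ and $\hb$ are derived from these. The schedule is \emph{cyclic} if $\po\cup\rf\cup\mo\cup\rb$ has a cycle on these events.

\begin{lemma}\label{lem:complete}
Let $E,\po,\pf,\rf,\mo$ be as in Definition~\ref{def:trace}, and let $\tau$ enumerate $E$. Then $\tau$ is a schedule that induces $\rf$ and $\mo$ if and only if $\rfb\cup\rbb\subseteq\po$ and $\tau$ extends $\hb$.
\end{lemma}
\begin{proof}
In both directions $\tau$ extends $\ppo$, so the buffered writes of each thread occur in program order.

Let $\tau$ be such a schedule. It extends $\mo$, and it extends $\rfe$ because forwarded reads use $\rfb$. A write other than $r$ that is $\mo$-after the source of a read $r$ comes after $r$, whether or not $r$ is forwarded. So $\tau$ extends $\rb$. If $w\edge{\rfb}r$ and $r\edge{\po}w$, then $r$ precedes $w$ by $\oppo$, and $w$ cannot be its source. If $r\edge{\rbb}w$ and $w\edge{\po}r$, then $r$ precedes $w$. Thus $r$ is forwarded from $w$ or from an $\mo$-later write, which contradicts $r\edge{\rb}w$.

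Conversely, assume the right-hand side, and let $w\edge{\rf}r$. It suffices to show that $w$ is the source of $r$, since the values then agree by induction along $\tau$. Suppose that $r$ is forwarded from $w'$. We cannot have $w\edge{\mo}w'$, as $r\edge{\rbb}w'$ would go against $\po$. So $w$ is not before $w'$, and hence comes after $r$. Then $(w,r)\in\rfb\subseteq\po$, and the choice of $w'$ forces $w=w'$. Suppose that $r$ is not forwarded. Then $w$ precedes $r$, by $\hb$ if the edge is in $\rfe$ and by the definition of forwarding if it is in $\rfb$. No write to the location lies between them, since it would be $\rb$-after $r$.\qed
\end{proof}

By Theorem~\ref{thm:hb} and Lemma~\ref{lem:complete}, a program is non-robust exactly if it has a complete cyclic schedule.

\section{A Normal Form with One Late Event}\label{sec:nf}

An \emph{interleaving} is a linear order $\sigma$ on a skeleton that extends $\po$. We write $\sigma|_D$ for its restriction to a set $D$.

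\begin{theorem}[Normal Form]\label{thm:nf}
A program is non-robust if and only if there are an interleaving $\sigma$, a set $D$ of its events and an event $f\notin D$ such that:
\begin{enumerate}
\item every event outside $D$ is a buffered write or a NIC event;
\item $\sigma|_D\,f$ is a cyclic schedule.
\end{enumerate}
\end{theorem}

We call the events in $D$ \emph{performed}, the others \emph{skipped}, and $f$ the \emph{pivot}.

\subsection{Example}\label{sec:example}

Let node~1 hold $x=y=0$ and let node~2 hold $a=0$ and $c=1$. Consider one thread on each node:
\[
x:=1;\ \assume(y=0)\qquad\big\|\qquad \bar y:=c;\ a:=\bar x .
\]
Under \rsc{} we have $\po\subseteq\ppo^+$ in every trace, so the program is robust. Under \rtso, take the interleaving that runs the left thread first, and skip only $f=\lW(x,1)$. This gives the schedule
\[
\lR(y,0)\ \ \nlR(c,1)\ \ \nrW(\bar y,1)\ \ \nrR(\bar x,0)\ \ \nlW(a,0)\ \ \lW(x,1),
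\]
with the cycle $\lW\edge{\po}\lR\edge{\rb}\nrW\edge{\po}\nrR\edge{\rb}\lW$.

The pivot can also be a read. In the program $\bar y:=x;\ x:=1$, skip both events of the put and let its $\nlR$ be the pivot. The schedule $\lW(x,1)\,\nlR(x,1)$ has the cycle $\nlR\edge{\po}\lW\edge{\rf}\nlR$ in both models. The $\nrW$ is never executed.

\subsection{Properties of Schedules}

\begin{lemma}\label{lem:schedules}
Let $\tau$ be a schedule.
\begin{enumerate}
\item Every prefix of $\tau$ is a schedule, and its relations are the restrictions of those of $\tau$.
\item Shrink the skeleton to the events of $\tau$ and their $\po$-predecessors. Then the events missing from $\tau$ are buffered writes and NIC events, and $\tau$ is a prefix of a complete schedule.
\item A permutation of $\tau$ that respects the $\hb$-edges of $\tau$ is a schedule with the same sources, values and relations.
\end{enumerate}
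\end{lemma}
\begin{proof}
(1) The source of a read depends only on the skeleton and on the events before the read. If the source lies outside the prefix, then so do all $\rb$-successors of the read.

(2) An unbuffered CPU event is $\oppo$-before all its $\po$-successors, so it is not missing. Append the missing events in an order that extends $\po$. This respects $\ppo$. None of them is a CPU read, so no value has to be checked.

(3) Let $\tau\rho$ be complete as in~(2), and let $\tau'$ be the permutation. By~(1) and Lemma~\ref{lem:complete}, $\tau'\rho$ extends the relation $\hb$ of $\tau\rho$. By Lemma~\ref{lem:complete} again, it is a schedule with the same $\rf$ and $\mo$. Now apply~(1).\qed
\end{proof}

In particular, in every schedule the $\hb$-edges point forward and $\rfb\subseteq\po$.

\subsection{Construction}

\begin{proof}[of Theorem~\ref{thm:nf}]
If $\sigma|_D\,f$ is a cyclic schedule, then Lemma~\ref{lem:schedules} extends it to a complete cyclic schedule, and the program is not robust.

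Conversely, take a cyclic schedule, and let $\pi f$ be its shortest cyclic prefix. Let $D$ be the set of events of $\pi$. Some cycle passes through $f$. Since $f$ is last, the edge by which the cycle leaves $f$ is in $\po$. Shrink the skeleton to $D$ and its $\po$-predecessors, which include $f$. Condition~1 holds by Lemma~\ref{lem:schedules}(2).

On this skeleton, consider the union of $\po$ with the relations $\rf$, $\mo$ and $\rb$ of $\pi$. Events outside $D$ meet only $\po$-edges, and $\po$ is transitive. A cycle in the union would therefore give a cycle within $D$, and there is none. Let $\sigma$ be a linear extension of the union. Since $\ppo\subseteq\po$, the sequence $\sigma|_D\,f$ respects the $\hb$-edges of $\pi f$. By Lemma~\ref{lem:schedules}(3) it is a schedule with the same relations, so it is cyclic.\qed
\end{proof}

\section{Algorithms for Robustness}\label{sec:algorithm}

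\subsection{Overview}

\begin{theorem}[Upper Bounds]\label{thm:upper}
Under \rtso{} and under \rsc:
\begin{enumerate}
\item Robustness of a program of size $n$ with $d$ polled queue pairs is decidable in space $2^{O(d)}\cdot\poly(n)$.
\item Robustness of parameterised programs is in \dack, and in \eexpspace{} for programs without polls.
\end{enumerate}
\end{theorem}

A vector addition system with states (VASS) is a finite automaton with counters. They start at zero and can be incremented and decremented, but must not become negative. We build a VASS that generates $\sigma$ event by event, guesses $D$ and $f$, and checks the conditions of Theorem~\ref{thm:nf}.

\subsection{Algorithm Description}

There is one counter $c_q$ for each polled queue pair $q$. The control state holds a value $\mathit{mem}(x)$ for each location, a bit that says whether the pivot has been chosen, and the following data for each thread $t$:
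\begin{itemize}
\item a state of an automaton for the prefixes of its event sequences, with NIC values erased;
\item the value $\mathit{val}(t)$ of its last performed NIC read;
\item for each location $x$, the value $\mathit{buf}(t,x)$ of its last skipped buffered write to $x$, if there is one;
\item the set of \emph{classes} of its skipped events, where the class of an event is its type together with its queue pair, if it has one;
\item for each of its queue pairs, a flag that says whether an $\nF$ has been generated after a skipped $\nlW$.
\end{itemize}
An event is \emph{blocked} if one of its $\oppo$- or $\flu$-predecessors has been skipped. The last two items determine whether the next event of $t$ is blocked.

A transition generates the next event $e$ of some thread $t$ and does one of the following, updating the data above.

\smallskip\noindent\emph{Skip $e$.} This requires $e$ to be a buffered write or a NIC event. If $e$ is an unblocked read or write and no pivot has been chosen, then $e$ may be declared the pivot.

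\smallskip\noindent\emph{Perform $e$.} This requires $e$ to be unblocked, and has the following effect.
\begin{itemize}
\item An $\lR$ on $x$ checks its value against $\mathit{buf}(t,x)$ if that is defined, and otherwise against $\mathit{mem}(x)$. A $\CAS$ checks its read value against $\mathit{mem}$.
\item A NIC read copies the value in $\mathit{mem}$ to $\mathit{val}(t)$. Every write updates $\mathit{mem}$, and a NIC write uses $\mathit{val}(t)$ to do so.
\item A local NIC event on a polled queue pair $q$ increments $c_q$, unless an earlier local NIC event on $q$ was skipped. A poll on $q$ decrements $c_q$.
\end{itemize}

\subsection{Ensuring Consistency}

\begin{lemma}\label{lem:runs}
The runs that have chosen a pivot generate exactly the triples $(\sigma,D,f)$ that satisfy Condition~1 of Theorem~\ref{thm:nf} and for which $f$ is a read or write and $\sigma|_D\,f$ is a schedule.
\end{lemma}
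\begin{proof}
Since $\ppo\subseteq\po$, the ordering requirement of Definition~\ref{def:schedule} says that no event of $D\cup\{f\}$ has a skipped $\ppo$-predecessor. For $\oppo$ and $\flu$, this is the test for blocking. The relation $\cpl$ concerns only polls, all of which are performed. The counter $c_q$ equals the number of local NIC events on $q$ before the first skipped one, minus the number of polls on $q$. So it stays non-negative exactly if, for every $i$, the $i$-th poll comes after the $i$-th local NIC event and that event is performed. This also guarantees that $\pf$ exists.

After a buffered write is skipped, all later buffered writes of its thread are blocked. Hence an $\lR$ on $x$ is forwarded exactly if $\mathit{buf}(t,x)$ is defined, and this is then the value of its source. For every other read, $\mathit{mem}$ holds the value of the source. A performed NIC write follows the performed read of its own instruction, whose value is $\mathit{val}(t)$. The pivot is not a CPU read and needs no check.\qed
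\end{proof}

\subsection{Detecting Cycles}

Call the writes and the non-forwarded reads \emph{accesses}. Two accesses \emph{conflict} if they have the same location and one of them is a write.

When the pivot is declared, the VASS marks its thread and notes at its location whether the pivot reads or writes. From then on, a performed event is \emph{marked} if its thread is marked, or if it is an access that conflicts with an earlier marked access. A marked event marks its thread. This needs one bit per thread and a constant number of bits per location. The VASS may move to its \emph{target state} once a marked access conflicts with the pivot.

\begin{lemma}\label{lem:target}
The target state is reachable if and only if the program is not robust.
\end{lemma}
\begin{proof}
Consider a schedule $\sigma|_D\,f$. The source of a forwarded read is skipped, so every edge at such a read is in $\po$. Thus every edge of $\rf\cup\mo\cup\rb$ outside $\po$ joins two conflicting accesses in schedule order. Conversely, two conflicting accesses are joined in schedule order by $\mo$, $\rb$, $\rf$ or $\mo;\rf$. We may therefore replace $\rf\cup\mo\cup\rb$ by these conflict edges without changing reachability.

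All edges within $D$ point forward in $\sigma$, and $f$ can only be left by $\po$. So every cycle passes through $f$. The marked events are exactly the events of $D$ reachable from $f$, and they all follow $f$ in $\sigma$. An edge from one of them back to $f$ cannot be in $\po$, so it is a conflict edge. Hence the schedule is cyclic exactly if $f$ is a read or write that conflicts with a marked access. Lemma~\ref{lem:runs} and Theorem~\ref{thm:nf} conclude the proof.\qed
\end{proof}

\subsection{Complexity Analysis}

\paragraph{A fixed set of threads.}
A control state has $\poly(n)$ bits, and transitions can be checked in polynomial time. So the VASS has size $m=2^{\poly(n)}$ and $d$ counters. In such a VASS, every reachable state is reached by a run of length at most $m^{2^{O(d)}}$. This is the refinement by K\"unnemann et al.~\cite{KMSSW} of Rackoff's bound~\cite{Rackoff}. Guessing the run step by step takes space $2^{O(d)}\cdot\poly(n)$. Savitch's theorem gives Theorem~\ref{thm:upper}(1).

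\paragraph{Any number of threads.}
A \emph{$\nu$-Petri net} has a finite set $S$ of places. A configuration is a finite multiset of vectors in $\mathbb N^S$, one for each \emph{name}. A transition has finitely many \emph{standard} variables, each with a vector $\mathit{in}\neq0$ and a vector $\mathit{out}$, and finitely many \emph{fresh} variables, each with a vector $\mathit{out}$. To fire it, one chooses distinct names for the standard variables, each with a vector $u\geq\mathit{in}$, and replaces $u$ by $u-\mathit{in}+\mathit{out}$. Each fresh variable adds a new name with vector $\mathit{out}$. \emph{Coverability} asks whether one can reach, from a given configuration, one in which distinct names dominate given non-zero target vectors. This problem is \dack-complete~\cite{LS}. The class \dack{} is closed under complement and under exponential-time reductions~\cite{Schmitz}.

In the VASS of an instance, group the data as follows. The \emph{local part} of a copy consists of its thread data, its mark, its counters, and the entries of its private locations. Everything else is the \emph{shared part}. Apart from counters, each part has $\poly(n)$ bits, whatever the number of copies. A step of a copy involves only the shared part and its own local part, and all copies of a thread follow the same rules.

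We represent each part by one name. It has one token on a place that stands for its finite data, and it stores its counters on further places. A step of a copy becomes a transition with two standard variables, and any other step becomes a transition with one. For each replicated thread, a transition with a fresh variable creates a copy in its initial state. Since a copy has no influence before its first step, the net can cover the target state exactly if the VASS of some instance can reach it. The net has exponential size, so Lemma~\ref{lem:target} gives membership in \dack.

Without polls there are no counters, and every name has exactly one token. The names can then be forgotten. What remains is coverability in an ordinary Petri net of exponential size, which is decidable in doubly exponential space~\cite{Rackoff}. This proves Theorem~\ref{thm:upper}(2).

\section{The Bounds are Tight}\label{sec:lower}

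\subsection{Reduction from Counter Programs}

A \emph{counter program} is a program on a single node, possibly parameterised, that runs under SC. In addition to the local instructions, each thread and each copy may increment and decrement counters of its own. A decrement blocks at zero. One non-replicated thread is the \emph{leader}, and we ask whether the leader can terminate, in some instance. The next lemma adapts the reduction of~\cite{AARS} to several threads and to TSO.

\begin{lemma}\label{lem:counter}
From a counter program one can compute in polynomial time an RDMA program that is non-robust if and only if the leader can terminate. It has the same threads and at most one polled queue pair per counter. This holds in both models.
\end{lemma}
\begin{proof}
Add nodes $\bar n_1,\bar n_2,\dots$, as many as the largest number of counters of a thread and at least one. Node $\bar n_i$ holds a location $\bar y_i$ that is never written. An increment of the $i$-th counter of $t$ becomes $z_{t,i}:=\bar y_i$, where $z_{t,i}$ is new and private to $t$. A decrement becomes $\poll(\bar n_i)$. Under \rtso, insert $\mfence$ after every local assignment and every $\CAS$ instruction. Finally, append $\bar y:=x;\ x:=1$ to the leader, with new locations $x$ and $\bar y$, the latter on $\bar n_1$.

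A run in which the leader terminates gives a schedule in which all events occur in program order. Appending $\lW(x,1)\,\nlR(x,1)$ makes it cyclic, as in Section~\ref{sec:example}.

Conversely, take a complete cyclic schedule. The CPU events of each thread occur in program order, under \rtso{} because of the fences. So no read is forwarded. The original locations are accessed by CPU events only, and by $\pf$ every decrement is preceded by enough increments. Hence the CPU events of the original code, in schedule order, describe a run of the counter program.

If the schedule contains an event of the appended code, then the leader terminates in this run. Suppose it contains none. Then every edge of $\rf\cup\mo\cup\rb$ at a NIC event either leaves an initial write or joins two $\nlW$ events of one queue pair in program order. By merging consecutive $\po$-edges we obtain a cycle on CPU events. But all edges between CPU events point forward, a contradiction.\qed
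\end{proof}

A leader without counters can simulate a linear bounded automaton, with one location per tape cell. This gives \pspace-hardness. A leader with $d$ counters can simulate a VASS with $d$ counters, which gives \expspace-hardness by Lipton's theorem~\cite{Lipton}, as in~\cite{AARS}. Thus our reductions in both directions match polled queue pairs with counters one for one.

\subsection{Extension to Any Number of Threads}

We let the leader send requests to replicated \emph{workers}. With a shared location $\mathit{req}$, initially $\mathit{done}$, and a private location $s$, define
\begin{align*}
\call(m)&\ =\ \mathit{req}:=m;\ \assume(\mathit{req}=\mathit{done}),\\
\serve(m,P)&\ =\ s:=\CAS(\mathit{req},m,\mathit{busy});\ \assume(s=m);\ P;\ \mathit{req}:=\mathit{done}.
\end{align*}
During each completed $\call(m)$, exactly one worker executes the body $P$ of a $\serve(m,P)$, and no body is executed at any other time. A worker whose $\CAS$ fails stops for ever without affecting shared memory. Conversely, any worker that is ready to serve $m$ can be scheduled to do so.

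\begin{lemma}\label{lem:nu}
Termination of the leader in parameterised counter programs is \dack-hard.
\end{lemma}
\begin{proof}
We reduce from coverability in a $\nu$-Petri net. Add a transition $t_{\mathrm{init}}$ whose fresh variables create the initial configuration, and a transition $t_{\mathrm{fin}}$ whose standard variables consume the target vectors. A worker represents one name and has one counter per place. For a variable $\xi$ of a transition $t$, let
\[
U_{t,\xi}=\serve\big((t,\xi),\ \text{subtract $\mathit{in}$, then add $\mathit{out}$}\big);\ \serve(\mathit{release},\nop),
\]
where nothing is subtracted if $\xi$ is fresh. The worker is
\[
\Big(\sum_{t,\ \xi\text{ fresh}}U_{t,\xi}\Big);\ \Big(\sum_{t,\ \xi\text{ standard}}U_{t,\xi}\Big)^*.
\]
If $t$ has the variables $\xi_1,\dots,\xi_k$, let $L_t$ call $(t,\xi_1),\dots,(t,\xi_k)$ and then call $\mathit{release}$ $k$ times. The leader is $L_{t_{\mathrm{init}}};(\sum_t L_t)^*;L_{t_{\mathrm{fin}}}$, where the sum ranges over the original transitions.

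Within $L_t$, no worker is released until all $k$ variables have been served. So they are served by $k$ distinct workers, and exactly these are released afterwards. A fresh variable is served by a worker that has not served before, whose counters are zero. A standard variable is served by a worker that has served before and whose counters are at least $\mathit{in}$. Hence a completed $L_t$ fires $t$ on the multiset of counter vectors of the workers used so far. Every firing can be reproduced in this way if there are enough workers. So the leader can terminate in some instance exactly if the target is coverable.\qed
\end{proof}

\begin{lemma}\label{lem:tdpn}
Without counters, termination of the leader in parameterised counter programs is \eexpspace-hard.
\end{lemma}
\begin{proof}
A \emph{transducer-defined Petri net} has the words of $\Sigma^\ell$ as its places. Its transitions move, fork or join tokens. They are the pairs and triples of words accepted by three given finite transducers, which read the words in parallel. Given two words of length $\ell$, it is \eexpspace-complete to decide whether the second place can be covered from one token on the first~\cite{BMTZ}.

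A worker represents one token and stores a word in $\ell$ private locations. It serves a request $\mathit{add}$ by copying a shared word, and afterwards a request $\mathit{remove}$ by checking that its word equals the shared one. Both tasks are done letter by letter, using $\assume$ and choice.

The leader first adds the initial word. It then repeatedly guesses the words of a transition, storing them in $3\ell$ locations while it runs the transducer. It removes a token from each input place and adds a token to each output place, each time setting the shared word and making the corresponding call. It terminates after removing the target word. The program has polynomial size. Between transitions, the workers that have served $\mathit{add}$ but not $\mathit{remove}$ form the current marking.\qed
\end{proof}

Together with Theorem~\ref{thm:upper} and Lemma~\ref{lem:counter}, this proves our main result.

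\begin{theorem}[Complexity of Robustness]\label{thm:main}
Under \rtso{} and under \rsc:
\begin{enumerate}
\item Robustness is \expspace-complete.
\item It is \pspace-complete for programs without polls, and more generally for programs of size $n$ with $O(\log n)$ polled queue pairs.
\item Robustness of parameterised programs is \dack-complete.
\item It is \eexpspace-complete for parameterised programs without polls.
\end{enumerate}
\end{theorem}

\section{Robustness with Remote Atomics}\label{sec:rmw}

RDMA also offers remote compare-and-swap and fetch-and-add. These operations are atomic with respect to each other, but not with respect to ordinary accesses. We use the following formulation, modelled on~\cite{AmbalRMW}.

An \emph{atomic} is a remote access $x:=\mathtt{rmw}(\bar y,\varphi)$, where $\varphi$ is a partial function on values. It generates $\narR(\bar y,u)\,\narW(\bar y,\varphi(u))\,\nlW(x,u)$ for any $u$, with the $\narW$ omitted if $\varphi(u)$ is undefined. The events of a thread may not end between an $\narR$ and its $\narW$. The definitions of Section~\ref{sec:semantics} are extended as follows.
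\begin{itemize}
\item The new types are a remote NIC read and a remote NIC write. In $\ippo$, both have the row and the column of $\nrW$. Of the new edges, $\oppo$ omits those from $\narW$ to $\nlW$ and to $\nF$.
\item A trace has a further relation $\rao$, which totally orders the $\narR$ events towards each node. We add $\rao$ to $\ob$, together with an edge from each $\narW$ to every $\narR$ that follows its own read in $\rao$.
\item An SC trace must in addition have no \emph{torn} atomic, that is, no write $w'$ with $r\edge{\rb}w'\edge{\mo}w$ for the $\narR$ event $r$ and the $\narW$ event $w$ of one atomic.
\end{itemize}

In effect, each node has a lock that an atomic holds from its read to its write. This orders atomics on different locations in a way that $\po\cup\rf\cup\mo\cup\rb$ does not record. The interleaving of Theorem~\ref{thm:nf} may therefore run one atomic while another holds the lock. We show that the performed events can instead be executed in a bounded number of blocks, each of which follows the interleaving.

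\begin{theorem}[Remote Atomics]\label{thm:rmw}
Consider programs of size $n$ with $d$ polled queue pairs whose atomics target at most $k$ nodes, on TSO or SC processors. Let $K=(4n+1)^k$.
\begin{enumerate}
\item Robustness is decidable in space $2^{O(dK)}\cdot\poly(n,K)$. It is thus in \eexpspace, and in \expspace{} without polls.
\item For every fixed $k$ it is \expspace-complete, and \pspace-complete without polls.
\item For $k=1$, all four statements of Theorem~\ref{thm:main} hold.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:rmw}. Its last case includes any number of clients that use atomics on one server.

\section{Conclusion}

We have determined the complexity of robustness under \rtso. For a fixed set of threads, store buffers add nothing to it. For any number of threads the problem remains decidable, but polls give every thread its own counters and raise the complexity from \eexpspace{} to \dack.

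With remote atomics, our classification is incomplete in two respects. If the number of target nodes is part of the input, our upper bounds are one exponential above the lower bounds. For parameterised programs whose atomics target two or more nodes, we do not know whether robustness is decidable, because our bound on the number of blocks then grows with the number of threads.

\begin{thebibliography}{99}

\bibitem{AARS} Abdulla, P.A., Atig, M.F., Rajanbabu, G., Spengler, S.: On the verification problem of remote direct memory access programs. arXiv:2605.10631 (2026)

\bibitem{AmbalTSO} Ambal, G., Dongol, B., Eran, H., Klimis, V., Lahav, O., Raad, A.: Semantics of remote direct memory access: operational and declarative models of RDMA on TSO architectures. Proc. ACM Program. Lang. \textbf{8}(OOPSLA2), 1982--2009 (2024)

\bibitem{LOCO} Ambal, G., Hodgkins, G., Madler, M., Chockler, G., Dongol, B., Izraelevitz, J., Raad, A., Vafeiadis, V.: A verified high-performance composable object library for remote direct memory access. In: POPL (2026). arXiv:2510.10531

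\bibitem{AmbalSC} Ambal, G., Lahav, O., Raad, A.: Sufficient conditions for robustness of RDMA programs. In: ESOP. LNCS, vol.~15694, pp.~56--87. Springer (2025)

\bibitem{AmbalRMW} Ambal, G., Stupple, M., Dongol, B., Raad, A.: Specifying and verifying RDMA synchronisation. In: ESOP. LNCS, vol.~16501, pp.~42--71. Springer (2026). arXiv:2601.14642

\bibitem{BMTZ} Baumann, P., Majumdar, R., Thinniyam, R.S., Zetzsche, G.: The complexity of bounded context switching with dynamic thread creation. In: ICALP. LIPIcs, vol.~168 (2020)

\bibitem{BDM} Bouajjani, A., Derevenetc, E., Meyer, R.: Checking and enforcing robustness against TSO. In: ESOP. LNCS, vol.~7792, pp.~533--553. Springer (2013)

\bibitem{BM} Burckhardt, S., Musuvathi, M.: Effective program verification for relaxed memory models. In: CAV. LNCS, vol.~5123, pp.~107--120. Springer (2008)

\bibitem{PGAS} Calin, G., Derevenetc, E., Majumdar, R., Meyer, R.: A theory of partitioned global address spaces. In: FSTTCS. LIPIcs, vol.~24, pp.~127--139 (2013)

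\bibitem{Meta} Conrado, G.K., Spengler, S., Atig, M.F., Pavlogiannis, A.: A unifying metatheorem on weak-memory robustness. arXiv:2611.22663 (2026)

\bibitem{KMSSW} K\"unnemann, M., Mazowiecki, F., Sch\"utze, L., Sinclair-Banks, H., W\c{e}grzycki, K.: Coverability in VASS revisited: improving Rackoff's bound to obtain conditional optimality. In: ICALP (2023). arXiv:2305.01581

\bibitem{LM} Lahav, O., Margalit, R.: Robustness against release/acquire semantics. In: PLDI. ACM (2019)

\bibitem{LS} Lazi\'c, R., Schmitz, S.: The complexity of coverability in $\nu$-Petri nets. In: LICS, pp.~467--476. ACM (2016)

\bibitem{Lipton} Lipton, R.J.: The reachability problem requires exponential space. Research report, Department of Computer Science, Yale University (1976)

\bibitem{Rackoff} Rackoff, C.: The covering and boundedness problems for vector addition systems. Theor. Comput. Sci. \textbf{6}, 223--231 (1978)

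\bibitem{RVFE} Rosa-Velardo, F., de~Frutos-Escrig, D.: Decidability and complexity of Petri nets with unordered data. Theor. Comput. Sci. \textbf{412}(34), 4439--4451 (2011)

\bibitem{Schmitz} Schmitz, S.: Complexity hierarchies beyond elementary. ACM Trans. Comput. Theory \textbf{8}(1), 3:1--3:36 (2016)

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:hb}}\label{app:hb}

\paragraph{Necessity.}
Let the trace be consistent. The edges of $\rfb\cup\rbb$ are $\ib$-edges between CPU events of one thread, and $\po$ on such events is contained in $\ib$. So $\rfb\cup\rbb\subseteq\po$.

We show $\hb\subseteq\ob$, for which only $\cpl$ and $\flu$ need an argument. A $\cpl$-edge from an $\nlW$ is in $[\nlW];\pf$. A $\cpl$-edge from an $\nlR$ is in $[\Inst];\ippo;\pf$. If $w\edge{\flu}r$, then $w\edge{\ib}r$ by way of the fence. This excludes $r\edge{\nfo}w$, so $w\edge{\nfo}r$.

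\paragraph{Sufficiency.}
Let $<$ be a linear extension of $\hb$, and orient $\nfo$ along $<$. Call an edge \emph{forward} if it agrees with $<$. All generators of $\ob$ other than $[\Inst];\ib$ are forward.

By assumption $\rfb\cup\rbb\subseteq\ippo$, so $\ib$ is generated by $\ippo$, $\pf$, $\nfo$ and $\rfe$. Of these edges, only the following can fail to be forward:
\begin{enumerate}
\item[(a)] $\ippo$-edges from a buffered write to an $\lR$ or a poll;
\item[(b)] $\ippo$-edges from a NIC write to an $\nF$;
\item[(c)] $\pf$-edges from an $\nrW$.
\end{enumerate}
None of them starts in $\Inst$. Moreover, a generating edge that ends outside $\Inst$ is either in $\ippo$ or an $\nfo$-edge from a NIC read.

We claim that $a<b$ for every path $a=e_0\to\dots\to e_m=b$ of generating edges with $a\in\Inst$ and $m\geq1$. We use induction on $m$. By cutting the path we may assume that no inner event is in $\Inst$. If the last edge is forward, we are done. So let it be of type (a), (b) or~(c). Then $m\ge2$, the first edge is in $\ippo$ or $\nfo$, and all edges between inner events are in $\ippo$.

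If $a$ is a CPU event, then the whole path is in $\po$, and $a\edge{\oppo}b$. Otherwise $a$ is a NIC event, and $e_1,\dots,e_{m-1}$ are NIC writes of its queue pair. This excludes type~(a).

\emph{Type (b).} If $a\edge{\po}b$, then $a\edge{\oppo}b$ by Fig.~\ref{fig:table}. Otherwise the first edge is in $\nfo$, and $e_1\edge{\po}b\edge{\po}a$. Then $(e_1,a)$ is in $\flu$ if the two events are local, and in $\oppo$ if they are remote. Both contradict $a<e_1$.

\emph{Type (c).} The only writes that follow an $\nlW$ in $\ippo$ are again of type $\nlW$. As $e_{m-1}$ is a remote write, so is $e_1$. It follows that $a\edge{\po}e_1$, because otherwise $a$ would be a remote read with $e_1\edge{\oppo}a$, against $a<e_1$. Let $c$ be the $\nlR$ of the put that contains $e_{m-1}$, so that $c\edge{\cpl}b$. If $a$ is an $\nlR$ or an $\nF$, then $a=c$ or $a\edge{\oppo}c$. If $a$ is a remote read, then it belongs to an earlier remote access, whose $\nlW$ event $w$ is matched with an earlier poll $p$. Then $a\edge{\oppo}w\edge{\cpl}p\edge{\oppo}b$. In each case $a<b$.

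The claim shows that $\ob$ is contained in $<$ and that no $\ib$-cycle meets $\Inst$. A cycle of generating edges that avoids $\Inst$ would consist of $\ippo$-edges, which is impossible. So the trace is consistent.\qed

\section{Proof of Theorem~\ref{thm:rmw}}\label{app:rmw}

\subsection{Schedules with Atomics}

A linear order on the events of a trace \emph{respects the locks} if no $\narR$ lies between the $\narR$ and the $\narW$ of another atomic towards the same node.

\begin{lemma}\label{lem:hbrmw}
With atomics, some $\nfo$ and $\rao$ make $\langle E,\po,\pf,\rf,\mo\rangle$ a consistent trace if and only if $\rfb\cup\rbb\subseteq\po$ and some linear extension of $\hb$ respects the locks.
\end{lemma}
\begin{proof}
For necessity, argue as in Appendix~\ref{app:hb} and take a linear extension of $\ob$. For sufficiency, orient $\nfo$ and $\rao$ along the given order. The new generators of $\ob$ are then forward.

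The argument of Appendix~\ref{app:hb} applies with $\narR$ and $\narW$ counted as remote reads and writes. One more type of last edge can fail to be forward, namely an $\ippo$-edge from an $\narW$ to an $\nlW$. A CPU event $a$ is treated as before. For a NIC event $a$ we get $a\edge{\po}e_1$ as in type~(c). Then $a\edge{\oppo}b$, since an instantaneous NIC event is $\oppo$-before every later $\nlW$ of its queue pair.\qed
\end{proof}

In skeletons, we give every $\narR$ an $\narW$. In a schedule, the $\narW$ writes $\varphi(u)$, where $u$ is the value of its $\narR$. If $\varphi(u)$ is undefined, the event is \emph{void} and accesses no location. An atomic is \emph{open} in a set of events if the set contains its $\narR$ but not its $\narW$. A schedule is \emph{legal} if no prefix has two open atomics towards the same node. It is \emph{bad} if it is cyclic or contains a torn atomic.

Lemmas~\ref{lem:complete} and~\ref{lem:schedules} hold for these schedules, legal or not, with the same proofs. When shrinking a skeleton, we keep the $\narW$ of every remaining $\narR$.

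Apart from its own $\narR$, every $\ppo$-predecessor of an $\narW$ is a $\ppo$-predecessor of that $\narR$, and the same holds for successors. This has two consequences. First, void events can be inserted directly after their reads into an order as in Lemma~\ref{lem:hbrmw}. Conversely, deleting them from a complete legal schedule gives such an order. So the consistent traces are those induced by complete legal schedules. Second, every legal schedule extends to a complete legal one: append the writes of the open atomics, and then the other missing events, thread by thread in program order. Hence a program is non-robust exactly if it has a legal bad schedule.

\subsection{Bounding the Number of Blocks}

Let $(U,\prec)$ be a finite partial order with a linear extension $\sigma$. Suppose we are given disjoint pairs $r\prec w$, called \emph{sections}, each adjacent in $\sigma$. Every section has a node and one of $Q$ queue pairs. Of two sections with the same queue pair, one ends $\prec$-before the other begins.

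A \emph{cut} is a downward closed subset of $U$. A section is open in a cut that contains $r$ but not $w$. A cut is \emph{legal} if its open sections have distinct nodes. A \emph{path} is an increasing sequence of legal cuts that adds at most one element per step. Its \emph{cost} is the least number of consecutive $\sigma$-increasing blocks into which the sequence of added elements can be split. For cuts $X\subseteq Y$, a section is \emph{active} if it meets $Y\setminus X$, and a node is \emph{used} if it has an active section.

\begin{lemma}\label{lem:blocks}
If there is a path from $X$ to $Y$ and at most $j$ nodes are used, then there is such a path of cost at most $(4Q+1)^j$. If $X=\emptyset$ and $j=1$, there is one of cost at most $3$.
\end{lemma}
\begin{proof}
Let $X_0,\dots,X_m$ be a path from $X$ to $Y$. Call a cut between $X$ and $Y$ \emph{quiet} if no active section is open in it. An inactive section that is open in one cut between $X$ and $Y$ is open in all of them. Its node is then not used, because every active section is open in some $X_t$. This gives two facts.
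\begin{enumerate}
\item[(i)] If $Z$ is quiet, then the cuts $X_t\cup Z$ form a path from $Z$ to $Y$. Indeed, a section open in $X_t\cup Z$ is open in $X_t$ or in $Z$, and hence in $X_t$.
\item[(ii)] If $Z\subseteq Z'$ are quiet, then adding $Z'\setminus Z$ in the order $\sigma$ is a path. Indeed, this set contains both or neither of the elements of each section, and these are adjacent.
\end{enumerate}
The case $j=0$ follows from~(ii).

Let $X=\emptyset$ and $j=1$. If $Y$ is quiet, use~(ii). Otherwise split the path at the step that begins the section open in $Y$. The part before this step ends in a quiet cut, and the part after it uses no node. Each can be replaced by one block, so cost $3$ suffices.

For the general bound we use induction on $j$, and put $T=(4Q+1)^{j-1}$. We first prove:
\begin{enumerate}
\item[(iii)] There is a path of cost at most $Q(T+1)$ from $X$ to $Y$ or to a quiet cut.
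\end{enumerate}
Assume that $X$ is not quiet. Let $t_0=0$, and let $A_1$ be the $\sigma$-last active section open in $X$. Given a section $A_i$ that is open in $X_{t_{i-1}}$, continue as follows. If $A_i$ is open in $Y$, put $t_i=m$ and stop. Otherwise let $t_i$ be the step that closes $A_i$. Let $A_{i+1}$ be the $\sigma$-last active section that is open in $X_{t_i}$ and $\sigma$-before $A_i$, and stop if there is none.

This gives sections $A_1,\dots,A_\ell$. For $i<i'$, the section $A_i$ is $\sigma$-after $A_{i'}$, but it is already closed in a cut in which $A_{i'}$ is open. So their queue pairs differ, and $\ell\le Q$.

If we stopped because $A_\ell$ is open in $Y$, then the indices $t_i$ split the given path into $\ell$ pieces. Otherwise we construct $\ell$ new pieces. Let $C_i$ be the prefix of $\sigma$ that ends with $A_i$, so that $C_1\supseteq\dots\supseteq C_\ell$. Put $Z_0=X$. The $i$-th piece consists of the cuts
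\[
Z_{i-1}\cup(X_t\cap C_i),\qquad t_{i-1}\le t\le t_i,
\]
and $Z_i$ is the last of them. The first of them is $Z_{i-1}$. Since $Z_{i-1}\subseteq X_{t_{i-1}}$, each of these cuts agrees with $X_t$ on $C_i$ and with $Z_{i-1}$ outside $C_i$. Every section lies entirely inside or entirely outside $C_i$. By induction on $i$ and the choice of $A_i$, no active section outside $C_i$ is open in $Z_{i-1}$. So all sections open in the new cut are open in $X_t$, and the cut is legal. For the same reason, and because $A_{\ell+1}$ does not exist, $Z_\ell$ is quiet.

In both cases, $A_i$ is open throughout the $i$-th piece, except that the last step may close it. Without that closing step, the piece does not use the node of $A_i$, so it uses at most $j-1$ nodes. By induction it can be replaced by a path of cost at most $T$. This proves~(iii).

If (iii) reaches $Y$, we are done. Otherwise it reaches a quiet cut $Z$, and by~(i) there is a path from $Z$ to $Y$. Our hypotheses are invariant under reversing $\prec$ and $\sigma$ and complementing cuts. Apply the mirror image of~(iii) to the pair $Z\subseteq Y$. It gives a path of cost at most $Q(T+1)$ to $Y$, either from $Z$ or from a cut $Z'$ that is quiet for this pair. The cut $Z$ is also quiet for this pair, so (ii) joins $Z$ to $Z'$. The total cost is at most $2Q(T+1)+1\le(4Q+1)T$.\qed
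\end{proof}

Let $K=(4n+1)^k$, or $K=3$ if $k=1$.

\begin{lemma}\label{lem:nfrmw}
A program with atomics is non-robust if and only if there are $\sigma,D,f$ satisfying Condition~1 of Theorem~\ref{thm:nf}, and a partition of $D$ into possibly empty \emph{phases} $D_1,\dots,D_K$, such that:
\begin{enumerate}
\item the $\narR$ and the $\narW$ of each atomic are adjacent in $\sigma$;
\item $\sigma|_D\,f$ is a bad schedule, not necessarily legal;
\item no $\hb$-edge within $D$ leads to a smaller phase;
\item $\sigma|_{D_1}\cdots\sigma|_{D_K}\,f$ is legal.
\end{enumerate}
\end{lemma}
\begin{proof}
Given such data, the sequence in~(4) is a legal bad schedule by Lemma~\ref{lem:schedules}(3).

Conversely, let $\pi f$ be the shortest bad prefix of a legal bad schedule, and let $D$ be the set of events of $\pi$. Either $f$ closes a cycle and has a $\po$-successor in $D$, or it is the $\narW$ of a torn atomic whose $\narR$ is in $D$. In both cases $f$ survives the shrinking of the skeleton, and we obtain $\sigma$ as in the proof of Theorem~\ref{thm:nf}.

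We now make the two events of each atomic adjacent. If the $\narW$ is void or skipped, then it meets only $\po$-edges, and we move it directly after its $\narR$. Otherwise we move the $\narR$ directly before the $\narW$. This is possible because the atomic is not torn in $\pi$, so every edge from the read ends in the write or in a $\po$- or $\mo$-successor of it. Neither move separates another adjacent pair. So (1) holds, and (2) follows from Lemma~\ref{lem:schedules}(3).

Let $U$ consist of $D$ and the writes of the atomics open in $D$. Take as sections the atomics whose $\narR$ is in $D$, and let $\prec$ be generated by $\hb$ on $D$ and by the sections. Sections of one queue pair are ordered by $\oppo$, and $Q\le n$. The prefixes of $\pi$ form a path from $\emptyset$ to $D$. Lemma~\ref{lem:blocks} gives a path of cost at most $K$, and we take its blocks as the phases. Then (3) holds. So does~(4), since the legality of appending $f$ depends only on the set $D$.\qed
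\end{proof}

\subsection{The Extended VASS}

The VASS of Section~\ref{sec:algorithm} now generates an $\narR$ and its $\narW$ in one step, and the $\narW$ writes $\varphi(\mathit{val}(t))$ or is void. By adjacency, the only atomic that can be torn in $\sigma|_D\,f$ is that of $f$. So the VASS raises a flag \emph{bad} when it detects a cycle, or when the pivot is a non-void $\narW$ and a write to its location is performed afterwards. This checks Conditions~1 and~2 of Lemma~\ref{lem:nfrmw}. The VASS also guesses a phase for each performed event, and checks Conditions~3 and~4 as follows.
\begin{itemize}
\item \emph{$\oppo$ and $\flu$.} For each thread and class, store the largest phase so far. For each queue pair, store the largest phase of an $\nlW$ before the latest $\nF$. These give the required lower bound on the next phase.
\item \emph{$\mo$, $\rb$ and $\rfe$.} For each location, store the largest phase of an access. Store also the phase of the last performed write and, if it is buffered, its thread. A write needs at least the first of these phases. A non-forwarded read needs at least the second, unless it is an $\lR$ of the stored thread.
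\item \emph{$\cpl$.} Replace $c_q$ by counters $c_{q,1},\dots,c_{q,K}$. An increment goes to $c_{q,p}$, where $p$ is the largest phase of a local NIC event on $q$ up to and including the current one. A poll of phase $p$ decrements some $c_{q,p'}$ with $p'\le p$.

The phases of the polls on $q$ do not decrease. So if the $i$-th poll succeeds in phase $p$, there have been at least $i$ increments with index at most $p$. Hence the first $i$ local NIC events have phase at most $p$. Conversely, if Condition~3 holds, then the $i$-th poll can consume the $i$-th increment.
\item \emph{Legality.} Every $\narW$ follows its own $\narR$. So Condition~4 says that the $\narR$ and $\narW$ events towards each node alternate, beginning with an $\narR$. For each node and phase, check alternation within the phase and store the first and the last type. The target state can be entered when the flag \emph{bad} is set and, for each node, these pieces fit together, followed by the pivot if it is such an event.
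\end{itemize}

The control states have $\poly(n,K)$ bits and there are $dK$ counters. The bound of~\cite{KMSSW} gives part~(1) of Theorem~\ref{thm:rmw}. For fixed $k$, the number $K$ is polynomial in $n$. The lower bounds of Section~\ref{sec:lower} use no atomics, so part~(2) follows.

For $k=1$ we have $K=3$ in every instance, so the constructions of Section~\ref{sec:algorithm} apply. The only new point is that a shared location may have to remember which copy wrote it last. We store this as a bit in the local part of that copy, together with a shared bit that says that some copy holds it. The next write to the location clears the local bit in the same transition. A step then involves the shared part and at most two copies, which both $\nu$-Petri nets and ordinary Petri nets can express. This proves part~(3).\qed

\end{document}
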